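\documentclass[aps,prl,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Minimum Barrier for the Far Infrared Vibrational Mode in Zn Doped CuGeO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zn induced lines at 10 and 20~cm$^{-1}$ in CuGeO$_3$ have been
assigned to the two lowest transitions, $\nu_{01}$ and $\nu_{12}$, of a
local vibration and reproduced with one trial potential. We determine
what this assignment implies for a potential of unknown shape. We prove
that every symmetric potential giving the two lines has a barrier, that
the lowest possible barrier is a rectangular one in a square well, and
that its height lies between 3.7 and 4.07~cm$^{-1}$. The lines set no
upper limit. The comparison theorem behind this result gives
$\nu_{12}-\frac53\nu_{01}\le(3\sqrt3/2\pi)B+O(B^2)$ for any symmetric
potential with barrier $B$, with the best coefficient, and it also
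constrains the off center displacement. If the symmetry is dropped, every
single well obeys $\nu_{12}<2\nu_{01}$, again with the best constant. The
barrier bound extends to the effective potential of a defect in which
many atoms move.
\end{abstract}

\pacs{63.20.Pw, 78.30.Hv, 03.65.Ge}
\maketitle

CuGeO$_3$ owes its spin-Peierls transition at 14~K~\cite{Hase} to a
lattice that yields easily, with Cu displacements accompanied by
rotations of the GeO$_4$ tetrahedra~\cite{Hirota}. A very soft motion also
appears when Zn takes the place of Cu. McGuire {\it et al.}~\cite{McGuire97}
found an absorption line at 10~cm$^{-1}$ and a thermally activated line at
20~cm$^{-1}$, and deduced levels 10 and 30~cm$^{-1}$ above the ground
state. They attributed these to a joint motion of the Zn ion and its
neighboring tetrahedra, and noted that a square well with a central
barrier can reproduce them. One successful model, however, does not tell
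us which of its features the spectrum requires. In this paper we solve the
problem of finding the lowest barrier compatible with the two lines, among
all symmetric potentials. The answer is about 4~cm$^{-1}$, whatever the
mass and effective charge of the mode. We also find the exact limit on the
ratio of the two frequencies for a single well with no symmetry.

The experiments were later extended to Cd and Ni, which give similar
lines~\cite{McGuire99}. Calculations of the absorption of anharmonic local
modes have generally started from a chosen family of potentials, such as
the quartic double well~\cite{Matsumoto}.

Results that hold for whole classes of potentials are known for the lowest
transition. Ashbaugh and Benguria~\cite{AB} showed that among symmetric
single wells of given width $\nu_{01}$ is smallest for the square well.
Ashbaugh, Harrell and Svirsky~\cite{AHS} characterized potentials with
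extremal gaps by first order perturbation theory. Horv\'ath~\cite{Horvath}
and El~Allali and Harrell~\cite{EH} reduced the minimization of $\nu_{01}$
over asymmetric single wells to step potentials. We borrow this
variational strategy. The additional ingredient that we need is a sign
rule for three eigenfunctions. We know of no published optimal bound on a
barrier height in terms of two transition frequencies.

We describe the mode by $H=-d^2/dx^2+V(x)$, in units with $\hbar^2/2m=1$,
and return to the case of many coordinates at the end. The potential is
any bounded function between two hard walls, which may be arbitrarily far
apart. The levels are $E_0<E_1<\dots$, the real normalized eigenfunctions
are $\psi_n$, and $\nu_{01}=E_1-E_0$, $\nu_{12}=E_2-E_1$. We adopt the
assignment of Ref.~\cite{McGuire97}, $\nu_{01}=10$~cm$^{-1}$ and
$\nu_{12}=20$~cm$^{-1}$.

In the undistorted crystal the Cu site is a center of
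inversion~\cite{Vollenkle}, so we first take $V$ to be even. Its barrier
height is
\begin{equation}
B=\sup_{0\le x\le y}\,[V(x)-V(y)],
\label{B}
\end{equation}
the largest drop met on moving outward. For an ordinary double well this
is $V(0)-V_{\min}$, but any number of minima is allowed. We write $d$ for
the smallest distance from the center beyond which $V$ is nondecreasing.
For a double well, $d$ is the off center displacement.

To first order, a change $\delta V$ shifts $E_n$ by
$\int\delta V\psi_n^2$. Moving a wall inward by $s$ shifts it by
$s\psi_n'^2$, evaluated at that wall. The response of the two frequencies
is therefore governed by the combinations
\begin{equation}
S=\gamma(\psi_2^2-\psi_1^2)-\lambda(\psi_1^2-\psi_0^2),
\label{S}
\end{equation}
where $\gamma,\lambda\ge0$ are not both zero. Note that $\int S=0$. The
sign rule, which needs no symmetry, is as follows. {\it If the limit of
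$S/\psi_0^2$ at a wall is not positive, then on the way from the node of
$\psi_1$ to that wall $S$ starts positive, has at most one zero, and is
negative after that zero.}

To prove it, take the right wall, at $x=\ell$, and choose all three
eigenfunctions positive near it. Let $x_1$ be the node of $\psi_1$. By
Sturm's theorem $\psi_2$ has exactly one node $x_2$ in $(x_1,\ell)$. The
Schr\"odinger equation gives
\begin{equation}
\left(\frac{\psi_j}{\psi_i}\right)'
=\frac{E_j-E_i}{\psi_i^2}\int_x^\ell\psi_i\psi_j .
\label{wronsk}
\end{equation}
Hence $u=\psi_1/\psi_0$ is positive and strictly increasing on
$(x_1,\ell)$. The ratio $\rho=\psi_2/\psi_1$ is also strictly increasing
there. Indeed, $\int_x^\ell\psi_1\psi_2$ is positive for $x\ge x_2$, and
on $[x_1,x_2]$ it grows from the value
$-\psi_2(x_1)\psi_1'(x_1)/\nu_{12}>0$.

On $(x_1,x_2]$ we have $\rho\le0$, so
$S/\psi_1^2=\gamma\rho^2+\lambda u^{-2}-\gamma-\lambda$ decreases strictly
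from $+\infty$. On $[x_2,\ell)$, Eq.~(\ref{wronsk}) gives
\begin{equation}
\left(\frac{S}{\psi_0^2}\right)'
=2uu'\left[\gamma\,\frac{E_2-E_0}{\nu_{01}}\,\rho\bar\rho-\gamma-\lambda\right],
\end{equation}
where $\bar\rho(x)$ is the mean of $\rho$ over $(x,\ell)$ with the positive
weight $\psi_0\psi_1$. The product $\rho\bar\rho$ increases strictly from
zero. Thus $S/\psi_0^2$ first decreases strictly, and if it turns around
it increases strictly all the way to the wall. On that last stretch it
must be negative, because its final value is not positive. This proves the
sign rule.

We can now state the main result. By a rectangular well we mean a flat
floor between hard walls with a barrier of constant height on $|x|<a$.
{\it For every even $V$ there is a rectangular well with the same barrier
height $B$, and with $a\le d$, whose $\nu_{01}$ is no larger and whose
$\nu_{12}$ is no smaller than those of $V$.}

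Let the walls of $V$ be at $\pm L$, and let $g$ be its value of
$\nu_{01}$. Write $V=U+P$ with $U(x)=\inf_{y\ge|x|}V(y)$. Then $U$ is
nondecreasing in $|x|$, $0\le P\le B$, and $P=0$ for $|x|>d$. After adding
a constant, $0\le U\le M$ for some $M$. Consider all even potentials $U+P$
with these properties, cut off by walls at any $\pm\ell$ with $\ell\le L$.
Among them we maximize $\nu_{12}$ subject to $\nu_{01}\le g$.

The maximum exists. The constraint keeps $\ell$ away from zero, since
$\nu_{01}\ge3\pi^2/4\ell^2-M-B$. The allowed potentials form a convex,
weakly compact set, and the levels are continuous in $\ell$ and under weak
convergence of uniformly bounded potentials.

Let $W$ be a maximizer. We may move its walls inward and at the same time
mix it with any allowed potential $\widetilde W$. The resulting first
order changes $(\delta\nu_{12},-\delta\nu_{01})$ form a convex cone in the
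plane. This cone contains no vector with both components positive, for
such a change would raise $\nu_{12}$ and respect the constraint. A line
therefore separates it from the positive quadrant. In other words,
$\gamma\,\delta\nu_{12}-\lambda\,\delta\nu_{01}\le0$ for all these
changes, with fixed $\gamma,\lambda\ge0$ that are not both zero. For the
corresponding $S$ this means that
\begin{equation}
\lim_{x\to\ell}S/\psi_0^2\le0,\qquad
\int\widetilde WS\le\int WS .
\label{opt}
\end{equation}

By the first condition, the sign rule and $\int S=0$, there is a $b<\ell$
with $S>0$ for $|x|<b$ and $S<0$ for $b<|x|<\ell$. The second condition
then fixes $W$. The integral $\int US=\int[U-U(b)]S$ is negative unless
$U$ is constant. The integral $\int PS$ is largest only when $P=B$ on
$|x|<a=\min(b,d)$ and $P=0$ elsewhere. So $W$ is a rectangular well. Since
$V$ itself was a competitor, the result follows.

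The frequencies can also be matched exactly. Suppose that $V$ has
$\nu_{01}\le\Delta_1$ and $\nu_{12}\ge\Delta_2$, where
$\Delta_2/\Delta_1\ge5/3$ and $B<\Delta_2$. Lower the barrier of $W$ by an
amount $s$ until its frequency ratio equals $\Delta_2/\Delta_1$. This must
happen, because the ratio is $5/3$ at $s=B$. The upper frequency is then
at least $\Delta_2-s$. Rescaling $x$ to bring it to $\Delta_2$ leaves a
barrier of at most $(B-s)\Delta_2/(\Delta_2-s)\le B$. {\it Hence some
rectangular well with a barrier no higher than $B$ has exactly the
frequencies $\Delta_1$ and $\Delta_2$.} The search over all shapes is
reduced to a family with two dimensionless parameters.

To estimate the barrier within this family, scale the walls to
$\pm\pi/2$. Let the barrier have height $z$ and width $t$, and denote the
scaled levels by $e_n$. At $z=0$ they are $(n+1)^2$, and the probabilities
of being in the barrier region are
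\begin{equation}
p_n=\frac1\pi\left[t+(-1)^n\,\frac{\sin(n+1)t}{n+1}\right].
\end{equation}
The variational principle for the lowest even state, and for the sum of
the two lowest even states, gives
\begin{equation}
e_0\le1+zp_0,\qquad e_0+e_2\le10+z(p_0+p_2).
\label{ritz}
\end{equation}
For the odd states we use Temple's inequality~\cite{Temple}. It says that
the lowest level is at least $\mu-v/(\beta-\mu)$, if a trial state has mean
energy $\mu$ and energy variance $v$, and the next level is at least
$\beta>\mu$. With the trial state $\sin2x$ we have $\mu=4+zp_1$,
$v=z^2p_1(1-p_1)\le z^2/4$ and $\beta=16$. For $z<12$, therefore,
\begin{equation}
e_1\ge4+zp_1-\frac{z^2}{4(12-z)} .
\end{equation}
Since $p_2-\frac83p_1+\frac53p_0=\frac{4}{3\pi}\sin t\,(1+\cos t)^2$, which
is largest at $t=\pi/3$, these inequalities combine to give
\begin{equation}
e_2-\frac83e_1+\frac53e_0\le\frac{3\sqrt3}{2\pi}z+\frac{2z^2}{3(12-z)} .
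\end{equation}

A central barrier can only reduce $e_1-e_0$ from its initial value of 3,
because $u^2$ increases with $|x|$. So $z\le3B/\nu_{01}$. Restoring the
units, we find that every even potential with $B<4\nu_{01}$ satisfies
\begin{equation}
\nu_{12}-\frac53\nu_{01}\le\frac{3\sqrt3}{2\pi}B
+\frac{2B^2}{3(4\nu_{01}-B)} .
\label{main}
\end{equation}
The cases left out of the matching argument are immediate. If
$\nu_{12}\le\frac53\nu_{01}$ the left side is not positive, and if
$B\ge\nu_{12}>\frac53\nu_{01}$ the right side exceeds $B$. The coefficient
$3\sqrt3/2\pi$ cannot be lowered, since a weak barrier covering the middle
third of a square well attains it in first order.

For the Zn mode the left side of Eq.~(\ref{main}) is 3.33~cm$^{-1}$, while
the right side is only 3.31~cm$^{-1}$ at $B=3.7$~cm$^{-1}$. To bound the
minimum barrier $B_*$ from the other side, take $t=\pi/3$ and $z=1.05$.
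With $k=\sqrt e$ and $\kappa=\sqrt{e-z}$, the even and odd levels solve
\begin{equation}
\kappa\tan\frac{\pi\kappa}{6}=k\cot\frac{\pi k}{3},\qquad
\kappa\cot\frac{\pi\kappa}{6}=-k\cot\frac{\pi k}{3},
\end{equation}
respectively. Substituting the end points shows that $1.613<e_0<1.615$,
$4.196<e_1<4.198$ and $9.370<e_2<9.372$. The frequency ratio exceeds
$5.172/2.585>2$. When the well is scaled to $\nu_{12}=20$~cm$^{-1}$, its
barrier is below $20\times1.05/5.172<4.07$~cm$^{-1}$. The matching argument
now gives
\begin{equation}
3.7~{\rm cm}^{-1}<B_*<4.07~{\rm cm}^{-1}.
\label{bracket}
\end{equation}
The minimum is attained by a rectangular well, since $z$ and $t$ range over
a compact set. For the same reason $B\ge B_*$ also holds for potentials
that rise without limit: we enclose them by walls, which does not increase
$B$, and let the walls recede.

The conclusion tolerates errors in the line positions. If each is uncertain
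by 0.5~cm$^{-1}$, Eq.~(\ref{main}) still gives $B>2.3$~cm$^{-1}$. Even
errors equal to the full 1~cm$^{-1}$ resolution of
Ref.~\cite{McGuire97} leave $B>0.79$~cm$^{-1}$. On the other hand, the
spectrum does not require tunneling. In the example above $e_0>z$, and this
remains true as the barrier is lowered, so the ground state lies above the
barrier and is peaked at the center.

The two lines also constrain the displacement. Apply Eq.~(\ref{ritz}) to
the comparison well $W$, whose frequency ratio is at least 2, and put
$y=zt$. From $p_n\le2t/\pi$, $e_0\ge1$ and $e_1\ge4$ we obtain
\begin{equation}
0\le e_2-3e_1+2e_0\le\frac{6y}{\pi}-1,\qquad
e_2-e_1\le5+\frac{4y}{\pi}.
\end{equation}
So $y\ge\pi/6$, and the energy unit of the scaled problem is
$\epsilon\ge\nu_{12}/(5+4y/\pi)$. In physical units
$Ba=\frac12y\hbar\sqrt{\epsilon/2m}$, and the resulting lower bound
increases with $y$. Since $d\ge a$,
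\begin{equation}
Bd\ge\frac{\pi\hbar}{12}\sqrt{\frac{3\nu_{12}}{34m}}
>0.24\,\sqrt{\frac{m_{\rm Zn}}{m}}~{\rm cm}^{-1}\,\mbox{\AA}.
\end{equation}
There is no upper limit on $B$. For any small $t$ the ratio tends to
infinity with $z$, so some $z$ makes it equal to 2. That $z$ is at least
$\pi/6t$, and $B\ge z\nu_{01}/3$ diverges as $t\to0$.

We next ask whether a lopsided well could replace the barrier, should the
surroundings of the Zn ion break the symmetry. Call $V$ a single well if it
is nonincreasing to the left of some point $x_0$ and nondecreasing to the
right. {\it Every single well satisfies}
\begin{equation}
\nu_{12}<2\nu_{01},
\label{two}
\end{equation}
{\it and no smaller constant will do.}

Scale the walls to 0 and 1. Single wells with $0\le V\le M$ form a compact
set by Helly's selection theorem, so $\nu_{12}/\nu_{01}$ has a maximum
$r(M)$, attained at some $W$. Moving a wall inward and rescaling to unit
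length keeps $W$ in this set. So does mixing it with a member that has the
same $x_0$. Hence Eq.~(\ref{opt}) holds at both walls and for all such
members, with $\gamma=1$ and $\lambda=r(M)$. By the sign rule, $S$ is
positive on a single interval and negative outside it. The function
$\Sigma(\xi)=\int_\xi^1S$ vanishes at both ends and therefore rises, falls
and rises again, where the first or last stage may be missing. It is
positive to the left of some $x_*$ and negative to the right.

Any single well in our set can be written as
$\int_0^M[\theta(\eta_h-x)+\theta(x-\xi_h)]\,dh$, where $\theta$ is the
unit step and $\eta_h\le x_0\le\xi_h$. Its integral against $S$ is
$\int_0^M[\Sigma(\xi_h)-\Sigma(\eta_h)]\,dh$. For $W$, then, $\xi_h$ must
maximize $\Sigma$ on $[x_0,1]$ and $\eta_h$ must minimize it on $[0,x_0]$.
If $x_0=x_*$, this makes $W$ constant on each side of $x_0$, and we are
free to choose a different $x_0$. By reflection we may thus assume
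$x_0<x_*$. Then $\eta_h=0$, and $\xi_h$ is a unique point $a$ with
$\Sigma(a)>0$. So $W$ is a step, equal to 0 on $(0,a)$ and to $M$ on
$(a,1)$. Raising the step increases the ratio, because $\Sigma(a)>0$. Hence
$r(M)$ is strictly increasing, and it remains to show that its limit is 2.

Let $M\to\infty$ along a sequence on which $a\sqrt M$ has a limit $\phi$.
If $\phi=\infty$ the pocket $(0,a)$ becomes a square well and the ratio
tends to $5/3$. Otherwise $a\to0$, and on the scale of the pocket the far
wall recedes to infinity. The bound states of the pocket have
$q_n=a\sqrt{E_n}$ given by
\begin{equation}
q_n+\arcsin(q_n/\phi)=(n+1)\pi,
\end{equation}
and any unbound level has $q_n\to\phi$. For $\phi>3\pi/2$ at least two
states are bound. The left side is convex in $q_n$ and vanishes at zero, so
$q_2-q_1\le q_1-q_0\le q_0$. The ratio is then at most
$(3q_1-q_0)/(q_1+q_0)\le5/3$. For $\pi/2<\phi\le3\pi/2$ only one state is
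bound and the ratio tends to zero.

For $\phi\le\pi/2$ we measure energies from the top of the step. The pocket
imposes a value of $\psi'/\psi$ at $x=a$ whose energy derivative,
$-\int_0^a\psi^2/\psi(a)^2$, is $O(a)$. Along a subsequence the problem
therefore tends to a flat unit box with $\psi'(0)=\sigma\psi(0)$, where
$\sigma=\lim\sqrt M\cot(a\sqrt M)$. For $\sigma=+\infty$ the ratio is
$5/3$. For $\sigma=-\infty$ it is zero, since $E_0$ alone goes to
$-\infty$. For finite $\sigma$ the levels solve
$\sqrt E\cot\sqrt E=-\sigma$, and
\begin{equation}
\frac{dE_n}{d\sigma}=\psi_n(0)^2=\frac{2E_n}{D_n},
\end{equation}
where $D_n=E_n+\tau$ and $\tau=\sigma(1+\sigma)$. It follows that
$F=\nu_{12}-2\nu_{01}$ obeys
\begin{equation}
\frac{dF}{d\sigma}-\frac{2\tau}{D_1D_2}F
=-\frac{4\nu_{01}(E_2-E_0)}{D_1D_2}\,\frac{\tau}{D_0}.
\label{robin}
\end{equation}
Each $D_n$ has the sign of $E_n$. Thus $D_1$ and $D_2$ are positive, $D_0$
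has the sign of $1+\sigma$, and the continuous function
$\tau/D_0=1-\psi_0(0)^2/2$ has the sign of $\sigma$. At $\sigma=0$ the
levels are in the proportion $1:9:25$, so $F=0$. Integrating
Eq.~(\ref{robin}) in either direction gives $F<0$ for every $\sigma\ne0$.
The limit of $r(M)$ is therefore at most 2, and steps with
$a\sqrt M=\pi/2$ approach this value. This proves Eq.~(\ref{two}).

No single well, then, has lines at exactly 10 and 20~cm$^{-1}$. Here,
unlike in Eq.~(\ref{main}), the reported values leave no margin for
error. A ratio slightly below 2 can be produced by a narrow, deep pocket
next to one wall, and at the present resolution it is the site symmetry
that excludes such a shape.

The barrier bound does not depend on the tetrahedra following the Zn ion
rigidly. Consider a defect with any finite number of mass weighted
coordinates ${\bf q}$ and a potential that is even in ${\bf q}$. Suppose
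that it has a ground state $\Psi_0$, an odd state $\Psi_1$ at
10~cm$^{-1}$, and no excited even state below 30~cm$^{-1}$. As in the
theory of reaction coordinates for diffusions~\cite{ZHS}, we take
$u=\Psi_1/\Psi_0$ as the collective coordinate. Let $w(u)$ be its
probability density in the ground state, and let $A(u)$ be the mean of
$|\nabla u|^2$ at fixed $u$. Define $x$ and $\chi(x)$ by $dx=du/\sqrt A$
and $\chi^2dx=w\,du$. For any function $f$ of $u$,
\begin{equation}
\frac{\langle f\Psi_0|H-E_0|f\Psi_0\rangle}{\langle f\Psi_0|f\Psi_0\rangle}
=\frac{\int(df/dx)^2\chi^2\,dx}{\int f^2\chi^2\,dx}.
\end{equation}
The right side is the energy of the state $f\chi$ in the even potential
$V_{\rm eff}=\chi''/\chi$. We assume that $V_{\rm eff}$ is a potential of
the kind treated above, with $\chi$ and $u\chi$ obeying its boundary
conditions. Then $\chi$ is its ground state, and the choice $f=u$ shows
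that $\nu_{01}\le10$~cm$^{-1}$. An even $f$ with $\int f\chi^2=0$ gives an
even state of the defect orthogonal to $\Psi_0$, so
$\nu_{01}+\nu_{12}\ge30$~cm$^{-1}$ and $\nu_{12}\ge20$~cm$^{-1}$. These are
the inequalities that the matching argument needs. Hence $V_{\rm eff}$ has
a barrier of at least $B_*$, with no adiabatic approximation.

Our arguments use only the positions of the two lines, which should be
taken at low temperature, before transitions from higher levels can
overlap them. They do not identify the atoms that move, and they do not
account for the line intensities or for the broad band seen at higher
doping. Equation~(\ref{main}) applies as it stands to the Cd and Ni
modes~\cite{McGuire99} and to any other symmetric mode whose first two
transitions are known.

In summary, given the level scheme of Ref.~\cite{McGuire97}, every
symmetric potential for the Zn mode in CuGeO$_3$ has off center minima
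separated by a barrier higher than 3.7~cm$^{-1}$. The lowest possible
barrier is rectangular and lies below 4.07~cm$^{-1}$. A single well,
however asymmetric, cannot reach the reported frequency ratio of 2.

\end{document}
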